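\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vd}{\mathcal{V}_d}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Landau-Ginzburg/Conformal Field Theory Correspondence for Permutation Branes and Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enger, Recknagel and Roggenkamp proposed that the B-type permutation branes in a product of $N=2$ minimal models are the linear matrix factorisations of $x_1^d+\dots+x_n^d$ found by Backelin and Herzog. We prove that these factorisations have the predicted open string spectra, for cycles of any length and all labels. We also count morphisms between branes for two different permutations, and find Verlinde numbers of arbitrary genus.

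The proof multiplies factorisations inside the braided category of $\Z_d$-graded vector spaces. There, fusion with the basic defect becomes multiplication by a two-dimensional object that is self-dual up to a charge. This reduces the computation to contracting the edges of a ribbon graph.
\end{abstract}

\section{Introduction}

We prove the Landau-Ginzburg/Conformal Field Theory (LG/CFT) correspondence for the spectra of permutation branes of the Fermat potential $W=x_1^d+\dots+x_n^d$. The CFT attached to $W$ is a product of $n$ copies of the $N=2$ minimal model at level $k=d-2$, the building block of Gepner models. Recknagel \cite{Re} constructed boundary conditions for it that glue the left and right moving algebras along a permutation $\pi\in S_n$. The correspondence predicts a matrix factorisation of $W$ for each of these branes, with morphisms matching the chiral primary open strings.

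For transpositions the factorisations have rank one, and were identified by Brunner and Gaberdiel \cite{BG}. Read as defects \cite{BR}, they form a tensor category $\mathcal P_d$. This was shown to be equivalent to its CFT counterpart in \cite{DRR} for odd $d$, and by Ros Camacho and Wasserman \cite{RW} for all $d$. Longer cycles need matrices whose size is exponential in the length. Enger, Recknagel and Roggenkamp \cite{ERR} proposed that these are the linear factorisations of Backelin and Herzog \cite{BH}. They supported this by comparing spectra in special cases, partly by computer algebra. To our knowledge the general comparison has remained open.

Write $B_{L,M}$ for the factorisations proposed for an $n$-cycle (Definition \ref{branes}). The label $M$ occurs only for even $n$.

\begin{thma}\label{A}
For all $d\geq3$, all $n\geq1$ and all labels, the space of morphisms from $B_{L,M}$ to $B_{L',M'}$ has the dimension predicted by the CFT in every R-charge and parity.
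\end{thma}

This is Theorem \ref{same} below, and the prediction is Equation \eqref{cft}.

Our starting point is the idea of \cite{RW} to work over the braided category $\vd$ of $\Z_d$-graded vector spaces, so that all defects are generated by one object that is self-dual up to a charge. We place the factorisations themselves in $\vd$, where the braiding gives them a product. The generating defect then turns into a single Jordan block of size two, and we obtain (Theorem \ref{defects}):

\begin{thma}\label{B}
Fusion with a simple defect of $\mathcal P_d$, in any one of the $n$ variables, acts on the $B_{L,M}$ by the fusion rules of the minimal model.
\end{thma}

So the label of a brane can be moved from one variable to another. A pair of permutations defines a ribbon graph with one edge for each variable, and we use this freedom to eliminate the edges one at a time. The resulting recursion is the one satisfied by the dimensions $N_g$ of genus $g$ conformal blocks of $\widehat{\mathfrak{su}}(2)_k$.

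\begin{thma}\label{C}
Let $\pi,\pi'$ generate a transitive subgroup of $S_n$, and suppose one of them has a cycle of odd length. The graded dimension of the space of morphisms between their branes is an explicit sum of Verlinde numbers $N_g$. Here $g$ is the genus of the cover of the sphere branched at three points with monodromy $\pi$ and $\pi'$. If all cycles are even, the same formula gives the average over the labels $M$.
\end{thma}

The formula is in Theorem \ref{general}. Intransitive pairs reduce to transitive ones by the K\"unneth formula.

Some questions remain. When $\pi\neq\pi'$ and all cycles are even, we determine only the average over $M$. We compute dimensions of morphism spaces and not their composition. It would also be interesting to know whether these branes are stable for the Gepner stability conditions conjectured by Toda \cite{To} and constructed for hypersurfaces in \cite{ALT}.

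\subsubsection*{Outline}
Section \ref{s2} states the CFT prediction and recalls ribbon graphs. Section \ref{s3} constructs the branes, computes the action of defects, and proves the rules for eliminating a variable. Section \ref{s4} applies these rules to prove Theorems \ref{C} and \ref{A}.

\subsection{Preliminaries}
\subsubsection{Notation and conventions}
Fix $d\geq 3$ and put $k=d-2$, $\xi=e^{\pi i/d}$ and $\eta=\xi^2$, so that $\xi^d=-1$. All variables have \emph{weight} one. Modules over polynomial rings are graded by weights in $\frac14\Z$. They are bounded below and finite dimensional in each weight, but need not be finitely generated. The shift $\{w\}$ raises weights by $w$. Weight $w$ corresponds to R-charge $2w/d$.

\subsubsection{The category $\vd$}
We call the $\Z_d$-degree in $\vd$ the \emph{charge}. The braiding on charges $a$ and $b$ is $\eta^{ab}$ times the flip. For $X\in\vd$ we write $X_j$ for the part of charge $j$, and $K$ for the operator acting on $X_j$ by $\eta^j$. The shift $X\langle a\rangle$ raises all charges by $a$. We often use the quantum binomial theorem: if $BA=\eta AB$, then $(A+B)^d=A^d+B^d$.

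\section{The conformal field theoretical side}\label{s2}

\subsection{Verlinde numbers}
The fusion ring $\mathcal F$ of $\widehat{\mathfrak{su}}(2)_k$ has basis $[0],\dots,[k]$ and product $[l][l']=\sum N_{ll'}^{l''}[l'']$. The coefficient is $1$ for $l''=|l-l'|,|l-l'|+2,\dots,\min(l+l',2k-l-l')$, and $0$ otherwise. Let $\langle a\rangle$ be the coefficient of $[0]$ in $a$, and set $H=\sum_l[l]^2$. Then
\begin{equation}\label{frob}
[k][l]=[k-l],\qquad \sum_l\langle a[l]\rangle\langle a'[l]\rangle=\langle aa'\rangle .
\end{equation}
The \emph{Verlinde numbers} are $N_g(l_1,\dots,l_p)=\langle H^g[l_1]\cdots[l_p]\rangle$.

\subsection{Permutation branes}
The simple Neveu-Schwarz modules of the minimal model are labelled $[l,m]$, with $0\le l\le k$, $m\in\Z_{2d}$ and $m\equiv l$ modulo $2$. The first label fuses as in $\mathcal F$ and the second is additive. The chiral primary of R-charge $l/d$ lies in $[l,l]$, and $[k,d]$ reverses parity.

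A B-type brane for an $n$-cycle has a label $0\le L\le k$. For even $n$ it has a second label $M\in\Z_{2d}$ with $M\equiv L$ modulo $2$. The open strings between two such branes contain $[l_1,m_1]\boxtimes\dots\boxtimes[l_n,m_n]$ with multiplicity $N_0(L,L',l_1,\dots,l_n)$. For even $n$ this is subject to $\sum_i(-1)^im_i\equiv M-M'$ modulo $2d$; see \cite{Re,ERR}, up to conventions for $M$.

Let $s$ count R-charge in units of $1/d$, and let $\eps$ count parity, with $\eps^2=1$. The chiral primaries are then counted by
\begin{equation}\label{cft}
\sum_{\bl\in\{0,\dots,k\}^n}s^{|\bl|}\Big(\delta_0\,N_0(L,L',\bl)+\eps\,\delta_d\,N_0(L,L',\bl,k)\Big),
\end{equation}
where $|\bl|=\sum l_i$. For odd $n$ we set $\delta_j=1$. For even $n$ we set $\delta_j=1$ if $\sum_i(-1)^il_i\equiv M-M'+j$ modulo $2d$, and $\delta_j=0$ otherwise.

Strings between branes for different permutations lie in $\pi^{-1}\pi'$-twisted modules. These are built from one module for each cycle \cite{BDM}, and their multiplicities are governed by conformal blocks on a branched cover \cite{Gu}. This explains the shape of Theorem \ref{C}, but is not used in its proof.

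\subsection{Ribbon graphs}\label{ribbon}
A \emph{ribbon graph} is a finite graph with a cyclic order on the half-edges at each vertex. Loops and isolated vertices are allowed. Thickening the graph and filling each boundary circle with a disc, called a \emph{face}, gives a closed oriented surface. We write vertices as cyclic words, and contract an edge $e$ in one of two ways.
\begin{itemize}
\item[-] If $e$ joins distinct vertices $(\by,e)$ and $(e,\by')$, they are replaced by $(\by,\by')$. The surface is unchanged.
\item[-] If $e$ is a loop at $(e,\by,e,\by')$, this vertex is replaced by two vertices $(\by)$ and $(\by')$. The surface is cut along $e$ and the two new boundary circles are collapsed. Either the genus drops by one, or the component splits into two whose genera add up to the old one.
\end{itemize}
Both operations preserve the set of faces. See \cite{DM} for their relation to two-dimensional topological field theory.

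Given $\pi,\pi'\in S_n$, let $\Gamma(\pi,\pi')$ have edges $1,\dots,n$. It has one vertex for each cycle of $\pi$, with the reversed cyclic order, and one for each cycle of $\pi'$, with the given order. Its faces correspond to the cycles of $\pi^{-1}\pi'$, and its components to the orbits of $\langle\pi,\pi'\rangle$. Its surface is the branched cover of Theorem \ref{C}.

\section{The Landau-Ginzburg side}\label{s3}

\subsection{Matrix factorisations}
Let $R$ be a polynomial ring and let $t\in R$ have weight $d$. A \emph{matrix factorisation} of $t$ is a graded free module $E=E^0\oplus E^1$ with an odd operator $D$ of weight $d/2$ such that $D^2=t$. Its \emph{cokernel} is $\cok E=E^0/DE^1$. Potentials add under the tensor product, and the dual $E^\vee$ of a finite rank factorisation has potential $-t$. We write $\simeq$ for homotopy equivalence.

If $E$ is defined over $R[z]$ and its potential lies in $R$, we write $\int_zE$ for its restriction of scalars to $R$. A factorisation of $0$ over $\C$ is a complex, with Poincar\'e series
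\[
\Ps(E)=\sum_w\big(\dim H^0(E)_w+\eps\dim H^1(E)_w\big)s^{2w}.
\]
For finite rank factorisations $E,F$ of $W$, the morphisms up to homotopy are counted by
\[
\Ps(E,F)=\Ps\Big(\int_{x_1,\dots,x_n}E^\vee\otimes F\Big).
\]

We often compute in the split Grothendieck group of the homotopy category, tensored with $\mathbb Q$. There $s$ acts as $\{\frac12\}$, $\eps$ acts as the parity shift, and we omit the symbol $\otimes$. Tensor products, substitution of linear forms for variables, $\int_z$ and $\Ps$ all descend to these groups.

The following facts are standard, the first going back to \cite{Ei}.

\begin{lem}\label{cokernels}
Let $E$ have nonzero potential $t$.
\begin{enumerate}
\item[(a)] The graded module $\cok E$ determines $E$ up to homotopy. Summands of $\cok E$ that are free modulo $t$ may be discarded.
\item[(b)] Suppose $E$ and $F$ are defined over $R[z]$, the sum of their potentials lies in $R$, and $\cok E$ is free over $R$. Then $\int_zF\otimes E\simeq F\otimes_{R[z]}\cok E$.
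\end{enumerate}
\end{lem}
\begin{proof}
The map $E^1\to E^0$ is a free resolution of $\cok E$ and determines the map in the other direction. So (a) follows from the comparison theorem for resolutions and the contractibility of the factorisation $(t,1)$.

For (b), the kernel $DE^1\oplus E^1$ of $E\to\cok E$ is contractible, and stays so after tensoring with $F$. The resulting short exact sequence splits as a sequence of graded $R$-modules, since its last term is free.
\end{proof}

\subsection{Factorisations in $\vd$}
\begin{df}
A \emph{$d$-fold factorisation} of $t$ is a free $R$-module $X$, graded by charge and weight, with an $R$-linear operator $\partial$ of charge one and weight one such that $\partial^d=t$. The product $X*Y$ is $X\otimes_RY$ with the operator $\partial\otimes1+K\otimes\partial$. For $0\le L\le k$, the matrix factorisation $\Pi_L(X)$ has even part $X_0\{-\frac L2\}$ and odd part $X_{-L-1}\{-\frac{k-L}2\}$. Its differential is $\partial^{L+1}$ on the odd part and $\partial^{d-L-1}$ on the even part.
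\end{df}

This product is well known; see \cite{Ka} for $t=0$ and \cite{ST} in general. It is associative, and potentials add by the quantum binomial theorem. Conjugating by a power of $K$ on $Y$ shows that $X\langle a\rangle*Y\cong X*Y\langle a\rangle$.

For $0\le l\le d-1$, let $V_l$ be the Jordan block with basis $v_0,\dots,v_l$. Here $v_j$ has charge $j$ and weight $j-\frac l2$, and $\partial v_j=v_{j+1}$ with $v_{l+1}=0$. Every $d$-fold factorisation of $0$ over $\C$ is uniquely a sum of shifted blocks. We call the shifts of $V_{d-1}$ \emph{free}. The dual of $V_1$ is $V_1\langle-1\rangle$, so $V_1$ is self-dual of charge $-1$ in the language of \cite{RW}. It generates the other blocks, by the Clebsch-Gordan rule of \cite{Ci}:

\begin{lem}\label{cg}
For $L,l\le k$ we have $V_L*V_l\cong\bigoplus_{L'}N_{lL}^{L'}\,V_{L'}\langle\frac{L+l-L'}2\rangle$ up to free blocks. The product $V_L*V_{d-1}$ is a sum of free blocks.
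\end{lem}
\begin{proof}
The kernel of $\partial$ on $V_1*V_l$ has dimension at most two, so there are at most two blocks. If $l=d-1$, both must have length $d$. If $l\le k$, then
\[
\partial^{l+1}(v_0\otimes v_0)=(1+\eta+\dots+\eta^l)\,v_1\otimes v_l\neq0 .
\]
Hence $V_1*V_l\cong V_{l+1}\oplus V_{l-1}\langle1\rangle$, with $V_{-1}=0$. The general case follows by induction on $L$, using associativity.
\end{proof}

\begin{lem}\label{gauss}
For any $X$ and $L,l\le k$,
\[
\Pi_L(V_l*X)\simeq\bigoplus_{L'}N_{lL}^{L'}\,\Pi_{L'}\big(X\langle\tfrac{L+l-L'}2\rangle\big),
\]
and $\Pi_L(V_{d-1}*X)$ is contractible.
\end{lem}
\begin{proof}
Consider $\Pi_0(V_l*X)$ for any $l\le d-1$. The components $v_j\otimes X_{-1-j}\to v_{j+1}\otimes X_{-1-j}$ of its differential are identities for $j<l$. Cancel them by Gaussian elimination. What remains is $v_l\otimes X_{-l-1}$ in odd degree and $v_0\otimes X_0$ in even degree. The maps are $\alpha\partial^{l+1}$ and $\beta\partial^{d-l-1}$, for scalars $\alpha,\beta$ independent of $X$. Taking $X$ with nonzero potential shows $\alpha\beta=1$.

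So $\Pi_0(V_l*X)\simeq\Pi_l(X)$ for $l\le k$, and $\Pi_0(V_{d-1}*X)$ is contractible. In particular $\Pi_L(V_l*X)\simeq\Pi_0(V_L*V_l*X)$, and Lemma \ref{cg} applies.
\end{proof}

\subsection{Linear matrix factorisations}
The generalised Clifford algebra $\Cl_n$ has generators $e_1,\dots,e_n$ of charge one, with $e_i^d=1$ and $e_je_i=\eta e_ie_j$ for $i<j$. Its modules will be finite dimensional, graded by charge, and placed in weight zero. For $n\geq1$, a module $S$ is determined by $S_0$ together with the operators $\theta_j=e_je_1^{-1}$ for $2\le j\le n$. The only relations among these are
\begin{equation}\label{theta}
\theta_j^d=(-1)^{d-1},\qquad \theta_j\theta_i=\eta\,\theta_i\theta_j\quad(i<j).
\end{equation}

We recall the classification of modules \cite{Mo}. All are semisimple, and for $n\geq1$ the simple ones have $\dim S_0=d^{\lfloor(n-1)/2\rfloor}$. For odd $n$ there is a single simple module. For even $n$ put
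\[
\Omega=e_1e_2^{-1}e_3\cdots e_n^{-1}.
\]
Then $\Omega K$ acts on a simple module $S$ by a scalar $\omega(S)$. There are $d$ simple modules, distinguished by $\omega$, and $\omega(S\langle1\rangle)=\eta\,\omega(S)$. For each even $n$ we fix one simple module $S^\circ$. This includes $n=0$, where we take $\C$ in charge zero.

\begin{df}\label{branes}
For a module $S$, let $X(S)$ be $S\otimes\C[x_1,\dots,x_n]$ with the operator $\Lambda=\sum x_ie_i$. It is a $d$-fold factorisation of $W$. Put $B_L(S)=\Pi_L(X(S))$. For simple $S$ we denote this by $B_{L,M}(x_1,\dots,x_n)$, where $M=2m+L\in\Z_{2d}$ and $\omega(S)=\eta^m\omega(S^\circ)$. For odd $n$ the label $M$ is to be ignored.
\end{df}

With $\Theta=\sum_{j\geq2}x_j\theta_j$ we have
\[
\Lambda^{L+1}=\prod_{j=0}^L(x_1+\eta^{-j}\Theta)\;e_1^{L+1}.
\]
So $B_{L,M}$ is obtained by grouping consecutive factors in the linear factorisation $W=\prod_{j\in\Z_d}(x_1+\eta^j\Theta)$, as in \cite{ERR}.

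Two properties are immediate from the definition. Substituting $\eta^{-1}x_i$ for $x_i$ changes $M$ by $2(-1)^i$, and
\begin{equation}\label{shift}
\eps B_{L,M}=B_{k-L,M+d}.
\end{equation}
From now on $c$ denotes an even integer that depends only on $d$ and on the numbers of variables. It may change from line to line, and it never depends on the labels.

\subsection{The action of $\mathcal P_d$}
The simple objects of $\mathcal P_d$ are the rank one factorisations $P_{m;l}(x,y)$ of $x^d-y^d$, for $m\in\Z_d$ and $0\le l\le k$, with
\[
\cok P_{m;l}=\C[x,y]\Big/\prod_{j=m}^{m+l}(x-\eta^jy).
\]
We put the generator in weight $-\frac l2$. The equivalence of \cite{RW} matches $P_{m;l}$ with $[l,2m+l]$. Fusion in the $i$-th variable is
\[
P^{(i)}_{m;l}E=\int_yP_{m;l}(x_i,y)\otimes E(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_n).
\]

\begin{thm}\label{defects}
For $n\geq1$ and all labels,
\begin{align}
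P^{(i)}_{m;l}B_{L,M}&\simeq\bigoplus_{L'}N_{lL}^{L'}\,B_{L',\,M+(-1)^i(2m+l)},\label{action}\\
B_{L,M}(x_1,\dots,x_n)&\simeq B_{L,\,c-M}(x_2,\dots,x_n,x_1).\label{rotation}
\end{align}
\end{thm}
\begin{proof}
Raising $m$ by one amounts to substituting $\eta^{-1}x_i$ for $x_i$. It therefore suffices to prove \eqref{action} for one value of $m$. Let $X=X(S)$ with $S$ simple.

\emph{The first variable.} Take $i=1$ and $m=-l$. By Lemma \ref{cokernels}(b), the left side of \eqref{action} is $\Pi_L(X')$, where
\[
X'=\cok P_{-l;l}\otimes_{\C[y]}X(y,x_2,\dots,x_n).
\]
The elements $u_j=\prod_{p=0}^{j-1}(y-\eta^px_1)$ for $0\le j\le l$ form a $\C[x_1]$-basis of the cokernel. They satisfy $yu_j=\eta^jx_1u_j+u_{j+1}$, with $u_{l+1}=0$. Moreover
\[
\Lambda(\eta^jx_1,x_2,\dots,x_n)\,e_1^j=\eta^je_1^j\,\Lambda(x_1,\dots,x_n).
\]
Hence $v_j\otimes v\mapsto u_j\otimes e_1^jv$ is an isomorphism $V_l*X\cong X'$. Lemma \ref{gauss} now gives \eqref{action} for $i=1$.

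\emph{The last variable, with $L=0$.} Take $i=n$ and $m=0$. Repeat the calculation with $u_j=\prod_{p=0}^{j-1}(y-\eta^{-p}x_n)$, and with $e_n$ in place of $e_1$. The operator becomes
\[
v_j\otimes v\mapsto v_{j+1}\otimes v+\eta^{-j}v_j\otimes\Lambda v .
\]
Its cokernel in charge zero is $(X_0/\Lambda^{l+1}X_{-l-1})\{-\frac l2\}$. By Lemma \ref{cokernels}(a) we get $P^{(n)}_{0;l}B_0(S)\simeq B_l(S)$. This is \eqref{action} for $i=n$ and $L=0$.

\emph{Rotation.} We may assume $n\geq2$. The module $\cok B_0(S)$ is presented by $x_1+\sum x_j\theta_j$. Multiplying on the right by $\theta_2^{-1}$ gives the presentation
\[
x_2+\sum_{j\geq3}x_j\theta_j\theta_2^{-1}+x_1\theta_2^{-1}.
\]
The operators $\theta_3\theta_2^{-1},\dots,\theta_n\theta_2^{-1},\theta_2^{-1}$ satisfy \eqref{theta} in this order, and again define a simple module. For even $n$ the new $\Omega$ is a fixed multiple of the old $\Omega^{-1}$. This proves \eqref{rotation} for $L=0$.

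For general $L$, write $B_{L,M}\simeq P^{(1)}_{-L;L}B_{0,M-L}$. Rotating turns $B_{0,M-L}$ into $B_{0,c-M+L}$, and the defect now acts on the last variable. By the previous step the result is $B_{L,c-M}$.

Finally, \eqref{action} for general $i$ follows from the case $i=1$ by rotating $i-1$ times.
\end{proof}

For $l=1$, a similar triangular form for fusion with a defect appears in \cite[Section 3]{BF}.

\subsection{Eliminating a variable}
Call a module $S$ \emph{balanced} if $S\cong S\langle1\rangle$. This means that all simple modules occur equally often. The class
\[
b_{[L]}(x_1,\dots,x_n)=\frac{d}{\dim S}\,B_L(S)
\]
is the same for all nonzero balanced $S$. We extend it linearly to classes $b_a$ for $a\in\mathcal F$. For $n\geq1$, the average of $B_{L,M}$ over $M$ is $d^{\lfloor(n-1)/2\rfloor}b_{[L]}$. By Theorem \ref{defects}, $b_a$ is invariant under rotation, and $P^{(i)}_{m;l}b_a=b_{[l]a}$. With no variables we have
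\begin{equation}\label{empty}
\Ps(b_a(\emptyset))=\langle a\Psi\rangle,\qquad \Psi=\sum_l(s^{-l}+\eps s^{l-k})[l].
\end{equation}

We prove the next identities for independent variables. They continue to hold when the variables that are not eliminated are replaced by linear forms not involving $z$.

\subsubsection{Duals}
\begin{lem}\label{dual}
For $n\geq1$ we have $B_{L,M}(x_1,\dots,x_n)^\vee=\eps s^k\,B_{L,c-M}(\xi x_n,\dots,\xi x_1)$.
\end{lem}
\begin{proof}
Give $S^*$ the opposite charges. The transposes of $e_n,\dots,e_1$, in this order, make it a simple $\Cl_n$-module. For even $n$, the scalar $\omega(S^*)$ is a fixed multiple of $\omega(S)^{-1}$. The odd-to-even map of $B_L(S)^\vee$ is the transpose of $\pm\Lambda^{k-L+1}$, and its potential is $-W$. Comparing weights gives
\[
B_L(S)^\vee\cong B_{k-L}(S^*)(\xi x_n,\dots,\xi x_1)\{\tfrac k2\}.
\]
Now apply \eqref{shift}.
\end{proof}

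\subsubsection{An edge with distinct ends}
\begin{lem}\label{edge}
We have
\[
\int_zb_a(\by,z)\,b_{a'}(\xi z,\by')=b_{aa'}(\by,\by').
\]
If both factors have an even number of arguments, then also
\[
\int_zB_{L,M}(\by,z)\,B_{L',M'}(\xi z,\by')=\sum_{L''}N_{LL'}^{L''}\,B_{L'',M+M'+c}(\by,\by').
\]
\end{lem}
\begin{proof}
Let $S$ and $S'$ be modules over $\Cl_n$ and $\Cl_{n'}$, and first take $L=0$. Put $\vartheta_j=e_je_n^{-1}$ for $j<n$. These operators satisfy the relations \eqref{theta}. The cokernel of $B_0(S)(\by,z)$ is $S_0\otimes\C[\by]$, with $z$ acting as $-\sum y_j\vartheta_j$. Lemma \ref{cokernels}(b) gives
\[
\int_zB_0(S)(\by,z)\otimes B_{L'}(S')(\xi z,\by')\simeq B_{L'}(S_0\otimes S')(\by,\by').
\]
Here $S_0\otimes S'$ takes its charge from $S'$, and $\Cl_{n+n'-2}$ acts by
\[
-\xi\vartheta_1\otimes e_1',\ \dots,\ -\xi\vartheta_{n-1}\otimes e_1',\ 1\otimes e_2',\ \dots,\ 1\otimes e'_{n'} .
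\]

This module is balanced if $S'$ is, and its charge zero part has dimension $\dim S_0\cdot\dim S_0'$. If $n,n'$ are even and $S,S'$ are simple, it is simple by dimension. The alternating product of its generators is then a fixed multiple of $\Omega\otimes\Omega'$. This proves both formulas for $L=0$.

For general $L$, write $B_{L,M}\simeq P^{(n)}_{0;L}B_{0,M-L}$. The factorisations $P_{0;L}(z,y)$ and $P_{-L;L}(\xi y,\xi z)$ have the same potential and the same cokernel. So if we integrate over $z$ first, the defect acts on the second factor as $P^{(1)}_{-L;L}$. By \eqref{action} it produces $\sum N_{LL'}^{L''}B_{L'',M'+L}$, and the case $L=0$ finishes the proof.
\end{proof}

\subsubsection{A loop with adjacent ends}
\begin{lem}\label{smallloop}
If $\by$ has an even number of entries, possibly zero, then
\[
\int_zB_{L,M}(\xi z,z,\by)=\sum_{l,L'}s^lN_{lL}^{L'}\,B_{L',M-l+c}(\by).
\]
\end{lem}
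\begin{proof}
A simple $\Cl_2$-module $Q$ has a basis $q_j$ with $q_j$ of charge $j$. The operator $e_1^{-1}e_2$ acts on these vectors by the $d$ distinct $d$-th roots of $(-1)^{d-1}$, one of which is $-\xi$. Choose $Q$ so that $\xi e_1+e_2$ kills $q_0$. It then kills no other $q_j$.

For a simple $\Cl_{n-2}$-module $S'$, the operators $e_1\otimes1$, $e_2\otimes1$ and $K\otimes e'_j$ make $Q\otimes S'$ a $\Cl_n$-module. It is simple by dimension and has $\omega=\omega(Q)\omega(S')$, so every simple module arises in this way. After restricting scalars,
\[
X(Q\otimes S')(\xi z,z,\by)=C*X(S')(\by),
\]
where $C=Q\otimes\C[z]$ has the operator $z(\xi e_1+e_2)$.

The Jordan blocks of $C$ start at $q_0,q_{-1},\dots,q_{-k}$ and at $z^iq_1$ for $i\geq0$. The block starting at $q_{-l}$ is $V_l\langle-l\rangle\{\frac l2\}$, and those starting at $z^iq_1$ are free. The result follows from Lemma \ref{gauss}.
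\end{proof}

\subsubsection{An arbitrary loop}
The last rule is the one that produces higher genus. We begin with its smallest case. Put $\kappa=\eps s^k/2d$.

\begin{prop}\label{four}
We have
\[
\int_zb_{[0]}(\xi z,w,z,x)=\kappa\sum_{l=0}^kb_{[l]}(w)\,b_{[l]}(x).
\]
\end{prop}
\begin{proof}
Take $S=\Cl_4$. Then $G=S_0$ is the regular representation of the algebra \eqref{theta}, and has dimension $d^3$. Let $N$ be the cokernel of $B_0(S)(\xi z,w,z,x)$. It is the quotient of $G[z,w,x]$ by the image of
\[
z(\xi+\theta_3)+A+B,\qquad A=w\theta_2,\quad B=x\theta_4 .
\]
We will decompose $N$ as a $\C[w,x]$-module. Write $\equiv$ for equality in $N$.

Let $G_m$ be the eigenspace of $\theta_3$ for the eigenvalue $-\xi\eta^m$. It has dimension $d^2$. The operator $A$ raises $m$ by one, $B$ lowers it by one, and $BA=\eta AB$. The relations of $N$ are
\begin{equation}\label{rec}
(A+B)g\equiv\xi(\eta^m-1)\,zg\qquad\text{for } g\in G_m[z,w,x].
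\end{equation}

\emph{Step 1: relations that do not involve $z$.} Put $\gamma_m=(-1)^{m-1}\xi^{m(m-1)}$, so that $\gamma_{m+1}=-\eta^m\gamma_m$. For $g\in G_0[z,w,x]$ define
\[
r_m(g)=A^mg+\gamma_mB^mg .
\]
We claim that $r_m(g)\equiv0$ for all $m\geq0$. We have $r_0=0$, and $r_1(g)\equiv0$ by \eqref{rec}. Applying \eqref{rec} to $A^mg$ and to $B^mg$ gives, for $m\geq1$,
\begin{align*}
\xi(\eta^m-1)\,z\,r_m(g)&\equiv(A+B)A^mg-\eta^m\gamma_m(A+B)B^mg\\
&=r_{m+1}(g)+\eta^m\,r_{m-1}(ABg).
\end{align*}
The second line uses $BA^m=\eta^mA^{m-1}AB$ and $AB^m=\eta^{1-m}B^{m-1}AB$. Since $ABg\in G_0[z,w,x]$, the claim follows by induction.

For $1\le m\le d-1$, define $\phi\colon G_m\to G_{d-m}$ by $\phi=-\gamma_m\theta_4^m\theta_2^{-m}$. The claim says that
\begin{equation}\label{bessel}
w^mg\equiv x^m\phi(g)\qquad\text{for } g\in G_m .
\end{equation}
On $G_m$ we have $\phi^2=\gamma_m\gamma_{d-m}\eta^{-m^2}\theta_4^d\theta_2^{-d}=-1$.

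\emph{Step 2: there are no further relations.} Let $N'$ be the $\C[w,x]$-module with generators $G_1\oplus\dots\oplus G_{d-1}$ and relations \eqref{bessel}. Let $N''$ be the free module over $\C[w,x]/(w^d+x^d)$ on $\bigoplus_{i\geq0}z^iG_0$. The natural map $N'\oplus N''\to N$ is onto, because its image contains $G$ and is stable under $z$ by \eqref{rec}.

Both $N$ and $N'$ are presented by square matrices with nonzero determinant. The Hilbert series of $N$, $N'$ and $N''$ are therefore
\[
\frac{d^3}{(1-u)^2},\qquad \frac{d^2}{(1-u)^2}\sum_{m=1}^{d-1}(1-u^m),\qquad \frac{d^2}{(1-u)^2}\sum_{m=0}^{d-1}u^m .
\]
The last two add up to the first, so $N\cong N'\oplus N''$.

\emph{Step 3: the summands.} Let $I_m$ have two generators $g,g'$ of weight zero and the relations
\[
w^mg=x^mg',\qquad w^{d-m}g'=-x^{d-m}g .
\]
Then $I_m\cong I_{d-m}$. For $m<d/2$, the part of $N'$ generated by $G_m\oplus G_{d-m}$ is $I_m^{\oplus d^2}$.

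Suppose $m=d/2$. Composed with the projection onto $G_m$, the map $\phi$ is a combination of the monomials $\theta_4^m\theta_2^{-m}\theta_3^j$. These are traceless in the regular representation. So the eigenvalues $\pm\sqrt{-1}$ of $\phi$ occur equally often, and $G_m$ generates $I_m^{\oplus d^2/2}$. Altogether,
\[
N'\oplus N'\cong\bigoplus_{m=1}^{d-1}I_m^{\oplus d^2}.
\]

Finally, $I_{l+1}$ is the cokernel of $B_l(w)\otimes B_{k-l}(x)\{\frac k2\}$, whose class is $\eps s^kb_{[l]}(w)b_{[l]}(x)$ by \eqref{shift}. Apply Lemma \ref{cokernels}(a) and divide by $\dim S_0=d^3$.
\end{proof}

\begin{prop}\label{loop}
For any lists of variables $\by$ and $\by'$,
\[
\int_zb_a(\xi z,\by,z,\by')=\kappa\sum_{l=0}^kb_{a[l]}(\by)\,b_{[l]}(\by').
\]
\end{prop}
\begin{proof}
By Lemma \ref{edge} and rotation invariance,
\[
b_a(\xi z,\by,z,\by')=\int_{w,x}b_{[0]}(\xi z,w,z,x)\,b_a(\xi w,\by)\,b_{[0]}(\xi x,\by').
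\]
Integrate over $z$ using Proposition \ref{four}, and then over $w$ and $x$ using Lemma \ref{edge}.
\end{proof}

\section{The correspondence}\label{s4}

\subsection{Arbitrary permutations}
Let $\Gamma$ be a ribbon graph with a label $a_v\in\mathcal F$ at each vertex. Assign a variable $z$ to each edge, and write $z$ at one of its ends and $\xi z$ at the other. Each vertex then carries a cyclic word $\by_v$. The product $\prod_vb_{a_v}(\by_v)$ has potential zero. Let $Z(\Gamma)$ be its Poincar\'e series after all variables have been integrated out.

\begin{prop}\label{statesum}
If $\Gamma$ is connected of genus $g$ with $f$ faces, then
\[
Z(\Gamma)=\kappa^{f+g-1}\Big\langle H^g\,\Psi^f\prod_va_v\Big\rangle .
\]
\end{prop}
\begin{proof}
Note that $Z$ is multiplicative over components. We use induction on the number of edges. For an isolated vertex the formula is \eqref{empty}. Otherwise we contract an edge as in Section \ref{ribbon}.

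If its ends are distinct, Lemma \ref{edge} multiplies their labels, and $f$ and $g$ are unchanged. If it is a loop, Proposition \ref{loop} contributes a factor $\kappa$ and inserts $[l]$ at both new vertices, summed over $l$. When the graph stays connected, $g$ drops by one and the sum over $l$ gives $H$. When it splits, the two exponents of $\kappa$ add up to $f+g-2$, and \eqref{frob} joins the two brackets.
\end{proof}

A \emph{brane for $\pi\in S_n$} is a tensor product, over the cycles $(i_1\dots i_p)$ of $\pi$, of factorisations $B_{L,M}(x_{i_1},\dots,x_{i_p})\{\frac k4\}$. Each cycle has its own labels. By \eqref{rotation}, the choice of starting point in a cycle only affects the numbering of $M$.

\begin{thm}\label{general}
Let $\pi,\pi'$ generate a transitive subgroup of $S_n$. Let $r$, $r'$ and $f$ be the numbers of cycles of $\pi$, $\pi'$ and $\pi^{-1}\pi'$, and define $g$ by $2-2g=r+r'+f-n$. Let $o$ be the total number of odd cycles of $\pi$ and $\pi'$. Let $B$ and $B'$ be branes for $\pi$ and $\pi'$, with lists of first labels $\bL$ and $\bL'$. If $o>0$, then $\Ps(B,B')$ equals
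\[
\frac{d^{\,g-1+o/2}}{2^g}\,\eps^{r+g-1}\,s^{k(n-f)/2}\sum_{\bl\in\{0,\dots,k\}^f}s^{|\bl|}\Big(N_g(\bL,\bL',\bl)+\eps\,N_g(\bL,\bL',\bl,k)\Big).
\]
If $o=0$, this expression is the average of $\Ps(B,B')$ over the labels $M$.
\end{thm}
\begin{proof}
We first compute the average, for any $o$. Let $\Gamma=\Gamma(\pi,\pi')$, with vertices labelled by $\bL$ and $\bL'$. The numbers $\lfloor(p-1)/2\rfloor$, summed over the lengths $p$ of all cycles of $\pi$ and $\pi'$, add up to
\[
n-r-r'+\tfrac o2=f+2g-2+\tfrac o2 .
\]
By Lemma \ref{dual}, and taking the shifts $\{\frac k4\}$ into account, the average is
\[
d^{\,f+2g-2+o/2}\,(\eps s^k)^r\,s^{k(r'-r)/2}\,Z(\Gamma).
\]

Put $\mathcal A=\sum_ls^l[l]$. Then $\Psi=(\eps s^k)^{-1}\mathcal A\,(1+\eps[k])$, and $(1+\eps[k])^2=2(1+\eps[k])$. Hence
\[
\kappa^{f+g-1}\Psi^f=d^{-(f+g-1)}\,2^{-g}\,(\eps s^k)^{g-1}\,\mathcal A^f\,(1+\eps[k]).
\]
Insert this into Proposition \ref{statesum}. The power of $d$ becomes $g-1+o/2$, and the power of $s$ in front becomes $k\big(\frac{r+r'}2+g-1\big)=k(n-f)/2$. This is the stated expression.

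Now suppose $o>0$. Substituting $\eta x_i$ for $x_i$ in both branes preserves $\Ps(B,B')$. It changes $M$ by $\pm2$ at those ends of the edge $i$ that are even cycles, and changes no other label. Choose a spanning tree of $\Gamma$ rooted at an odd cycle. Working from the leaves to the root, such substitutions carry any choice of the labels $M$ to any other. So $\Ps(B,B')$ equals its average.
\end{proof}

\subsection{Equal permutations}
By the K\"unneth formula, it is enough to treat a single cycle.

\begin{thm}\label{same}
For every $n\geq1$, the series $\Ps(B_{L,M},B_{L',M'})$ equals \eqref{cft}.
\end{thm}
\begin{proof}
For odd $n$ this is Theorem \ref{general} with $r=r'=1$, $f=n$, $g=0$ and $o=2$.

Let $n$ be even. By Lemma \ref{dual} and \eqref{rotation}, the tensor product $B_{L,M}^\vee\otimes B_{L',M'}$ has class
\[
\eps s^k\,B_{L',c-M'}(x_2,\dots,x_n,x_1)\,B_{L,c+M}(\xi x_1,\xi x_n,\dots,\xi x_2).
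\]
Lemma \ref{edge} eliminates $x_1$ and leaves
\[
\eps s^k\sum_{L''}N_{LL'}^{L''}\,B_{L'',\,M-M'+c}(x_2,\dots,x_n,\xi x_n,\dots,\xi x_2).
\]

Move the last argument to the front, and eliminate $x_2$ by Lemma \ref{smallloop}. The result is a sum over an index $l_1$ with coefficient $s^{l_1}$. The first label is fused with $[l_1]$, and the second label $\mu$ becomes $c-\mu-l_1$. The remaining word has the same shape, so we can repeat this step. After $n-1$ steps no variables remain, and the second label is
\[
\mu=M'-M+\sum_{i=1}^{n-1}(-1)^il_i+c .
\]
The first label takes the value $l$ with multiplicity $N_0(L,L',l_1,\dots,l_{n-1},l)$.

By Definition \ref{branes}, $\eps s^kB_{l,\mu}(\emptyset)$ has Poincar\'e series $s^l$ if $\mu\equiv-l-2$, and $\eps s^{k-l}$ if $\mu\equiv l$, modulo $2d$. Otherwise it is zero. Put $l_n=l$ in the first case and $l_n=k-l$ in the second. The two conditions become
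\[
\sum_{i=1}^n(-1)^il_i\equiv M-M'+c\qquad\text{and}\qquad\sum_{i=1}^n(-1)^il_i\equiv M-M'+c+d,
\]
with the same constant $c$. This is \eqref{cft}, except for that constant.

To find it, take $L=L'=0$ and $M=M'$. The differential of $B_{0,M}$ vanishes at the origin, so its identity is a nonzero even class of weight zero. Only the term $\bl=0$ can supply such a class, and hence $c\equiv0$ modulo $2d$.
\end{proof}

\begin{rmk}
For the Fermat quintic, $d=n=5$, the brane $B_0$ is given by a $25\times25$ linear matrix. Its marginal open strings are counted by the coefficient of $\eps s^5$ in \eqref{cft}. Up to order, the tuples $\bl$ with $|\bl|=5$ are $(1,1,1,1,1)$, $(2,1,1,1,0)$, $(2,2,1,0,0)$, $(3,1,1,0,0)$ and $(3,2,0,0,0)$. They have $1$, $20$, $30$, $30$ and $20$ orderings, and $N_0(\bl,3)$ equals $3$, $2$, $1$, $1$ and $0$. So there are $103$ marginal strings.
\end{rmk}

\begin{rmk}
The smallest case of positive genus is $d=n=3$, with $\pi=(123)$, $\pi'=(132)$ and $L=L'=0$. Here $g=f=1$, and Theorem \ref{general} gives $3\eps s+3s^2$. This agrees with Riemann-Roch on the Fermat cubic curve, where the two branes are distinct line bundles of the same degree.
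\end{rmk}

\end{document}
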